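# Bergman spaces under monomial maps, by interpolation and polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel and Pramanik showed that a monomial map splits a weighted Bergman space on its source into finitely many weighted Bergman spaces on its target, with a corresponding formula for the kernel. We give a one-page proof in full generality. The splitting comes from polynomial interpolation on a fibre. The weights come from one linear substitution in logarithmic polar coordinates. Neither the degree nor the Jacobian of the map is needed.

## 1. The theorem and its background

Let $A$ be a nonsingular $n\times n$ integer matrix with rows $a_1,\dots,a_n$, and put $d=|\det A|$. Let $X=(\mathbb C\setminus\{0\})^n$, a group under coordinatewise multiplication. Exponents are row vectors, points are column vectors, and $\exp$ and $\log$ act coordinatewise. Write $z^a=\prod_j z_j^{a_j}$ for an integer vector $a$, and $|z|^c=\prod_j|z_j|^{c_j}$ for a real vector $c$. Put $\mathbf 1=(1,\dots,1)$.

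The monomial map $\Phi:X\to X$, $\Phi(z)=(z^{a_1},\dots,z^{a_n})$, satisfies
$$
\Phi(e^u)=e^{Au},\qquad \Phi(z)^k=z^{kA}\quad(k\in\mathbb Z^n). \tag{1}
$$

A *weight* on an open set $D$ is a positive continuous function $\omega$. We write $\mathcal A^2(D,\omega)$ for the Hilbert space of holomorphic functions in $L^2(D,\omega)=L^2(D,\omega\,dV)$, and $K_D(z,\zeta;\omega)$ for its reproducing kernel.

Fix any open set $D_2\subset X$ and any weight $\omega_2$ on it. Put $D_1=\Phi^{-1}(D_2)$ and $\omega_1=\omega_2\circ\Phi$. For $b\in\mathbb Z^n$ define
$$
c(b)=(\mathbf 1-b)A^{-1}-\mathbf 1,\qquad \eta_b(w)=d^{-1}|w|^{2c(b)}\,\omega_2(w).
$$

**Theorem 1.** *Let $R$ be any set of representatives for $\mathbb Z^n/\mathbb Z^nA$.*

**(i)** *Every function $f:D_1\to\mathbb C$ has a unique expansion*
$$
f(z)=\sum_{b\in R}z^{-b}\,g_b(\Phi(z)),\qquad g_b:D_2\to\mathbb C. \tag{2}
$$
*The value $g_b(w)$ is the average of $z^bf(z)$ over the finite set $\Phi^{-1}(w)$. The function $f$ is holomorphic (respectively, Borel) if and only if every $g_b$ is.*

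**(ii)** *For Borel $f$,*
$$
\int_{D_1}|f|^2\omega_1\,dV=\sum_{b\in R}\int_{D_2}|g_b|^2\eta_b\,dV. \tag{3}
$$
*Hence $f\mapsto(g_b)$ gives unitary isomorphisms*
$$
L^2(D_1,\omega_1)\cong\bigoplus_{b\in R}L^2(D_2,\eta_b),\qquad
\mathcal A^2(D_1,\omega_1)\cong\bigoplus_{b\in R}\mathcal A^2(D_2,\eta_b).
$$

**(iii)** *For $z,\zeta\in D_1$,*
$$
K_{D_1}(z,\zeta;\omega_1)=\sum_{b\in R}z^{-b}\,K_{D_2}\big(\Phi(z),\Phi(\zeta);\eta_b\big)\,\overline{\zeta^{-b}}. \tag{4}
$$

This is a restatement of the main theorem of Nagel and Pramanik, the six-part theorem of [NP, §1.5]. Section 2 contains the entire proof. Section 3 translates the result into their notation. Section 4 derives their companion results for domains that meet the coordinate hyperplanes. Section 5 records three corrections needed in the arXiv text of [NP].

### Previous proofs

The proof in [NP] is the only one I know that covers all matrices, all invariant open sets and all summands. It develops the character projections of the deck group, identifies the dual group, and descends each projected function to $D_2$. To find $\eta_b$, it counts the sheets of $\Phi$ by the Smith normal form, quotes the Jacobian of $\Phi$, and applies the change of variables formula for a many-to-one map.

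Bell's transformation rule [Be] concerns the summand that corresponds to the unweighted space on the target. Bender, Chakrabarti, Edholm and Mainkar [BCEM] study that summand for monomial maps, and count the sheets by covering space theory and flat tori. Dall'Ara and Monguzzi [DM] study it for ramified coverings, again through the degree and the Jacobian.

Ghosh [Gh] treats all one-dimensional characters of a complex reflection group acting on a bounded domain, using the analytic Chevalley–Shephard–Todd theorem of [BDGS]. This does not contain Theorem 1. For example, the deck group $\{\pm I\}$ of $(z_1z_2,z_2^2)$ contains no reflection.

### What is new

The contribution is the proof, which replaces the two substantial parts of the original argument.

1. **The decomposition reduces to the case of a monomial.** On a single fibre every function is a polynomial, and for a monomial (2) is division of the exponent with remainder. The proof therefore needs no duality theory for finite abelian groups and no calculus of projections.
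2. **The weight is found without the degree or the Jacobian.** In [NP], the constant $1/d$ arises as $d$ sheets divided by a Jacobian factor $d^2$. We extend the integrand by zero to $X$ and separate radii from angles. On the angles $\Phi$ preserves measure, and on the logarithmic radii it is a linear bijection. This removes the Smith normal form, the sheet count, the Jacobian formula and the many-to-one change of variables.

The individual tools are classical. Exponents are sorted by residue class for Laurent series on Hartogs triangles in [EM], and for Fourier series on tori in [BJ]. Expansions with invariant coefficients appear for reflection groups in [BDGS]. Formula (7) below is the familiar invariance of Haar measure under a surjective toral endomorphism. The average in (5) is the one used in [NP].

## 2. Proof of Theorem 1

By (1), $\Phi$ is a homomorphism with kernel
$$
G=\{e^{2\pi iA^{-1}m}:m\in\mathbb Z^n\}.
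$$
Both $G$ and $R$ are finite, because $dA^{-1}$ has integer entries. Near any point of $X$, a branch of $s(w)=\exp(A^{-1}\log w)$ is holomorphic and satisfies $\Phi(s(w))=w$. So the fibre over $w$ is the finite set $G\,s(w)$. Let $\mathbb E$ denote the average over $\gamma\in G$.

**Existence of the expansion.** Fix $w\in D_2$. By Lagrange interpolation, $f$ agrees on $\Phi^{-1}(w)$ with a polynomial. Write each exponent of this polynomial as $kA-b$, with $k\in\mathbb Z^n$ and $b\in R$. On the fibre,
$$
z^{kA-b}=w^kz^{-b}.
$$
Collecting terms gives numbers $g_b(w)$ for which (2) holds on this fibre. Do this for every $w$.

**The coefficients.** If $a\in\mathbb Z^n\setminus\mathbb Z^nA$, then $aA^{-1}$ has a nonintegral entry, so $\delta^a\ne1$ for some $\delta\in G$. Replacing $\gamma$ by $\delta\gamma$ shows that $\mathbb E\,\gamma^a=0$. Hence the functions $\gamma\mapsto\gamma^{-b}$, $b\in R$, are orthonormal for $\mathbb E$.

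Any expansion (2) gives $f(\gamma z)=\sum_b\gamma^{-b}z^{-b}g_b(\Phi(z))$. Therefore
$$
z^{-b}g_b(\Phi(z))=\mathbb E\big[\gamma^bf(\gamma z)\big], \tag{5}
$$
$$
\mathbb E\,|f(\gamma z)|^2=\sum_{b\in R}\big|z^{-b}g_b(\Phi(z))\big|^2. \tag{6}
$$
Equation (5) is the stated formula for $g_b$, and it proves uniqueness. Putting $z=s(w)$ in (5) shows that $g_b$ is holomorphic, or Borel, when $f$ is. The converse is clear from (2). This proves (i).

**The norm.** For Borel $H\ge0$ on $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$,
$$
\int_{\mathbb T^n}H(A\theta)\,d\theta=\int_{\mathbb T^n}H(\theta)\,d\theta. \tag{7}
$$
Indeed, translating $\theta$ by $A^{-1}\varphi$ turns the left side into $\int H(A\theta+\varphi)\,d\theta$. Averaging over $\varphi\in[0,2\pi)^n$ and exchanging the integrals gives the right side.

Let $h=|g_b|^2\omega_2$ on $D_2$ and $h=0$ on $X\setminus D_2$. In the coordinates $z=e^{x+i\theta}$, with $(x,\theta)\in\mathbb R^n\times\mathbb T^n$, we have $dV=e^{2\,\mathbf 1x}\,dx\,d\theta$. Apply (7) and then substitute $y=Ax$:
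$$
\begin{aligned}
\int_{D_1}\big|z^{-b}g_b(\Phi(z))\big|^2\omega_1\,dV
&=\iint h(e^{Ax+iA\theta})\,e^{2(\mathbf 1-b)x}\,d\theta\,dx\\
&=\frac1d\iint h(e^{y+i\theta})\,e^{2(\mathbf 1-b)A^{-1}y}\,d\theta\,dy\\
&=\int_{D_2}|g_b|^2\eta_b\,dV.
\end{aligned}
\tag{8}
$$
Each rotation $z\mapsto\gamma z$ preserves $D_1$ and $\omega_1\,dV$. So integrating (6) against $\omega_1\,dV$ gives (3), with the value $+\infty$ allowed. The linear bijection $f\mapsto(g_b)$ of (i) thus preserves norms, which proves (ii).

**The kernel.** Fix $\zeta\in D_1$ and call the right side of (4) $k_\zeta(z)$. Its coefficients in (2) are $\overline{\zeta^{-b}}K_{D_2}(\cdot,\Phi(\zeta);\eta_b)$. By (ii), $k_\zeta$ lies in $\mathcal A^2(D_1,\omega_1)$, and every $f$ in that space satisfies
$$
\langle f,k_\zeta\rangle=\sum_{b\in R}\zeta^{-b}g_b(\Phi(\zeta))=f(\zeta).
$$
So $k_\zeta$ is the reproducing kernel at $\zeta$. This proves (iii). ∎

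## 3. The formulation of Nagel and Pramanik

For an open set $\Omega\subset\mathbb C^n$, write $\Omega^*=\Omega\cap X$. The hypotheses of [NP, §1.5] include $\Omega_1^*=\Phi^{-1}(\Omega_2^*)$ and $\omega_1=\omega_2\circ\Phi$. So Theorem 1 applies with $D_i=\Omega_i^*$.

The $L^2$ spaces on $\Omega_i$ and $\Omega_i^*$ coincide. Using Borel representatives loses nothing, since changing $f$ on a null set $N\subset D_1$ changes $g_b$ only on the null set $\Phi(N)$.

The group used in [NP] is $\mathbb Z^n/A\mathbb Z^n$. The map $m\mapsto e^{2\pi iA^{-1}m}$ identifies it with $G$, and their character $\chi_b$ becomes $\gamma\mapsto\gamma^b$. Any character has the form $m\mapsto e^{2\pi i\,tm}$, where the real row vector $t$ is determined modulo $\mathbb Z^n$ and $b=tA$ is integral. Thus choosing one $b$ for each character is the same as choosing $R$.

Given $b\in\mathbb Z^n$, take any $R$ containing $b$ and put $T_bf=g_b$. Their operator $\Pi_{\chi_b}$ is by definition the right side of (5). So it keeps the $b$-th term of (2) and deletes the others. The six parts of their theorem now read as follows.

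- **(a)** $T_bf$ is the unique function with $(T_bf)\circ\Phi=z^b\,\Pi_{\chi_b}f$. This is (5), together with $\Phi(D_1)=D_2$.
- **(b)** If $f=z^{-b}(g\circ\Phi)$, then $\Pi_{\chi_b}f=f$ and $T_bf=g$. This is uniqueness in (2).
- **(c)** $T_b$ preserves holomorphy. This is part of (i).
- **(d)** $\|\Pi_{\chi_b}f\|_{\omega_1}=\|T_bf\|_{\eta_b}$. This is (8).
- **(e)** $T_b$ is unitary from $\Pi_{\chi_b}L^2(\Omega_1,\omega_1)$ onto $L^2(\Omega_2,\eta_b)$, and from $\Pi_{\chi_b}\mathcal A^2(\Omega_1^*,\omega_1)$ onto $\mathcal A^2(\Omega_2^*,\eta_b)$. This is (ii), restricted to one summand.
- **(f)** The direct sum decomposition and the kernel identities hold. These are (ii) and (iii).

## 4. Restoring the coordinate hyperplanes

The companion results of [NP] require one further fact, the classical $L^2$ removable singularity lemma. We include the usual Laurent series proof, which is also the method of [NP, §5.3].

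**Lemma 2.** *Let $\omega$ be a weight on $\Omega^*$ that is bounded below by a positive constant near each point of $\Omega$. Then every $f\in\mathcal A^2(\Omega^*,\omega)$ extends holomorphically to $\Omega$. Thus $\mathcal A^2(\Omega,\omega)=\mathcal A^2(\Omega^*,\omega)$, and the two kernels agree on $\Omega^*\times\Omega^*$.*

*Proof.* Fix $p\in\Omega$. For small $\varepsilon$, the set $P=\{z:0<|z_j-p_j|<\varepsilon\text{ for all }j\}$ lies in $\Omega^*$, and $f\in L^2(P)$. Expand $f=\sum_{k\in\mathbb Z^n}\alpha_k(z-p)^k$ on $P$. By Parseval's identity,
$$
\int_P|f|^2\,dV=\sum_k|\alpha_k|^2\prod_{j=1}^n\Big(2\pi\int_0^\varepsilon r^{2k_j+1}\,dr\Big).
$$
Hence $\alpha_k=0$ whenever some $k_j<0$, and the series is a power series on the full polydisc. By density and continuity, these local extensions agree with $f$ and with each other. ∎

In particular, the lemma applies to $\omega=|z|^{2\mu}\vartheta$, with $\vartheta$ a weight on $\Omega$, provided that
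$$
\mu_j\le0\quad\text{whenever }\Omega\text{ meets }\{z_j=0\}. \tag{9}
$$

**Corollary 3** ([NP, §1.4]). *Let $\omega_1$ be a weight on an open set $\Omega_1$, and suppose that $\Omega_1^*$ and $\omega_1|_{\Omega_1^*}$ are $G$-invariant. On both $L^2(\Omega_1,\omega_1)$ and $\mathcal A^2(\Omega_1,\omega_1)$, the operators $\Pi_\chi$ are orthogonal projections with mutually orthogonal ranges, and they sum to the identity.*

*Proof.* Put $D_1=\Omega_1^*$ and $D_2=\Phi(D_1)$. By invariance, $D_1=\Phi^{-1}(D_2)$ and $\omega_1=\omega_2\circ\Phi$ for some function $\omega_2$ on $D_2$. Locally $D_2=s^{-1}(D_1)$ and $\omega_2=\omega_1\circ s$, so $D_2$ is open and $\omega_2$ is a weight. Under the unitary maps of Theorem 1, the $\Pi_\chi$ become the coordinate projections. Lemma 2 identifies $\mathcal A^2(D_1,\omega_1)$ with $\mathcal A^2(\Omega_1,\omega_1)$. ∎

**Corollary 4** ([NP, §1.6], with the correction explained below). *Suppose that $D_i=\Omega_i^*$ in Theorem 1.*

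1. *In (4), $K_{D_1}$ may be replaced by $K_{\Omega_1}$ whenever $\mathcal A^2(\Omega_1,\omega_1)=\mathcal A^2(\Omega_1^*,\omega_1)$. This always holds if $\omega_1$ is positive and continuous on $\Omega_1$, as the theorems of [NP] assume.*
2. *Suppose that $\omega_2=|w|^{2\nu}\vartheta$, where $\nu\in\mathbb R^n$ and $\vartheta$ is a weight on $\Omega_2$. Then $R$ can be chosen so that $\mu=c(b)+\nu$ satisfies (9) on $\Omega_2$ for every $b\in R$. For any such $R$, $K_{D_2}$ may be replaced by $K_{\Omega_2}$ in (4).*

*When both hypotheses hold, both replacements may be made.*

*Proof.* Since $c(b+kA)=c(b)-k$, every residue class contains a $b$ for which all entries of $c(b)+\nu$ are nonpositive. The remaining assertions follow from Lemma 2. ∎

## 5. Corrections to the original statements

These remarks refer to the arXiv text of [NP]. The first two concern misprints.

1. The definition of $\eta_b$ there has $\det A$ in place of $|\det A|$. The absolute value is needed for the weight to be positive.

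2. The kernel formulas there are displayed with $\Phi(z)^{-b}$ in place of $z^{-b}$, and likewise in the second variable. The proof in [NP] and their disc example both give $z^{-b}$, as in (4). For $\Phi(z)=z^2$, the displayed version would make the kernel $\pi^{-1}(1-z\bar\zeta)^{-2}$ of the disc even in $z$.

3. In [NP, §1.6], a weight is called admissible under the condition $\mu_j<1/2$ in place of (9). That condition is too weak, because $1/w$ is square integrable on the disc against $|w|^{2\mu}$ for every $\mu>0$.

   The filled-in kernel identity can also fail under that condition. Take $\Phi(z)=z^3$ on the unit disc, $\omega_1=\omega_2=1$ and $R=\{-1,-2,-3\}$. The exponents $c(b)=-\tfrac13,0,\tfrac13$ are all below $\tfrac12$. If the kernels of the full disc are used in (4), then as $z=\zeta\to0$ the right side tends to $0$ and the left side tends to $1/\pi$.

   The assertion in [NP] that suitable representatives exist remains true, by Corollary 4.
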